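\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3.2cm,top=3.5cm,right=3.2cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cQ}{\mathcal{Q}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\renewcommand{\Re}{\RE}
\renewcommand{\Im}{\IM}

\title{Zeros of planar orthogonal polynomials need not gather on a mother body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the zeros of polynomials that are orthogonal in the complex plane
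with respect to a varying weight $e^{-nQ}$. In the known examples the zeros
gather on a system of curves inside the droplet, the mother body. Berezin,
Kuijlaars and Parra conjectured that this happens for every real analytic $Q$.
We disprove the conjecture. There are real analytic external fields,
arbitrarily close to $|z|^2$, for which the zeros have a limiting
distribution with a positive density on an open set. We compute the limit,
and we obtain the same result for the field of a positive charge
distribution on the sphere.

We also determine what happens for a typical smooth field. After a random
smooth function is added to an arbitrary continuous external field, the zeros
almost surely fill the whole droplet, and their limiting distribution is the
equilibrium measure.
\end{abstract}

\section{Introduction and statement of results}

\subsection{Main result}

We write $dA$ for the area measure on $\C$ and
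$U^\mu(z)=\int\log\frac{1}{|z-w|}d\mu(w)$ for the logarithmic potential of a
measure $\mu$. In this paper an \emph{external field} is a continuous map
$Q:\C\to\R\cup\{+\infty\}$, not identically $+\infty$, such that
$\liminf_{z\to\infty}Q(z)/\log|z|>2$. Among all probability measures, the energy
\[
\iint\log\frac1{|z-w|}\,d\mu(z)d\mu(w)+\int Q\,d\mu
\]
has exactly one minimizer, the \emph{equilibrium measure} $\mu_Q$. Its
support $D$ is a compact set, called the \emph{droplet}. The potential of
$\mu_Q$ is continuous, and there is a constant $\ell$ with
\begin{equation}\label{eq:frostman}
\begin{cases}
Q+2U^{\mu_Q}=\ell & \text{ on } D,\\
Q+2U^{\mu_Q}\geq\ell & \text{ on } \C,
\end{cases}
\end{equation}
see \cite[Chapter I]{SaffTotik}. For $Q(z)=|z|^2$ the droplet is the unit disk.

Equilibrium problems on the sphere fit into this setting. We identify $\S^2$
with $\C\cup\{\infty\}$ by stereographic projection. A charge $a>0$ at the north
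pole, together with a further charge distribution $\sigma$, then produces the field
\begin{equation}\label{eq:sphere}
Q(z)=(1+a+\sigma(\C))\log(1+|z|^2)+2U^\sigma(z).
\end{equation}

A \emph{mother body} for the droplet is a probability measure on a system of
curves whose potential equals $U^{\mu_Q}$ outside $D$ and is at least
$U^{\mu_Q}$ on $D$. Criado del Rey and Kuijlaars \cite{CK19} showed that two
large equal charges on the sphere have an elliptic droplet, with a mother body
on the segment between the foci. They treated further symmetric configurations in
\cite{CK22}.

Much of the interest in mother bodies comes from a discrete version of the
problem, which is also pointed out in \cite{CK19}. For large $n$, let $P_n$ be the
monic polynomial of degree $n$ with
\begin{equation}\label{eq:OP}
\int_\C P_n(z)\,\bar z^k\,e^{-nQ(z)}dA(z)=0,\qquad k=0,\ldots,n-1.
\end{equation}
It is the average characteristic polynomial in the normal matrix model with
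potential $Q$. The eigenvalues in that model fill the droplet according to $\mu_Q$.
The question is what happens to the zeros of $P_n$, that is, to the measures
\[
\nu_n=\frac1n\sum_{P_n(z)=0}\delta_z .
\]

Potential theory only fixes the balayage of a limit of $\nu_n$ onto the outer
boundary of $D$, see \cite[Section III.4]{SaffTotik}. The general asymptotic
formula of Hedenmalm and Wennman \cite{HW} holds outside the droplet and near its
boundary, and so it does not locate the zeros either. A relation between the zeros
and the mother body was proposed for special classes of fields in
\cite{Elbau} and \cite{BaloghHarnad}. Riemann--Hilbert methods have since shown
that the zeros tend to curves for the Gaussian field with one point charge
\cite{BBLM}, with two symmetric charges and a small droplet \cite{KKL}, and with
finitely many charges of size $O(1/n)$ \cite{LeeYang}, as well as for two charges on
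the sphere with a simply connected droplet \cite{BFKL}. Berezin, Kuijlaars and Parra
\cite[Section 1]{BKP} conjectured that the zeros accumulate on a curve, or on a
system of curves, for all real analytic potentials.

Our main result is that the conjecture is false, even arbitrarily close to the
Gaussian field.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a real analytic function $Q:\C\to\R$ with the
following properties.
\begin{enumerate}
\item[\rm (a)] $Q(z)-|z|^2$ and its partial derivatives of orders one and two are
bounded by $\eps$ on $\C$.
\item[\rm (b)] The measures $\nu_n$ converge weakly to a probability measure $\nu$.
\item[\rm (c)] There is an open annulus of $\nu$-measure at least $1-\eps$ on which
$\nu$ has a smooth positive density with respect to $dA$.
\end{enumerate}
\end{theorem}

Thus $Q$ can be taken strictly convex, the full sequence $\nu_n$ converges, and no
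set of zero area carries more than a fraction $\eps$ of the limit.

\subsection{A formula for the limit}

The field in Theorem \ref{thm:main} is a random series, and almost every realization
will do. Let $R$ be a large number and put
\[
\rho=R^3,\qquad \tau=\rho^2/16,\qquad a_m=R^{-1}e^{-\sqrt m}.
\]
As unperturbed field $Q_0$ we take either one of
\begin{equation}\label{eq:Q0}
Q_0(z)=|z|^2,\qquad Q_0(z)=\tau\log(1+|z|^2/\tau).
\end{equation}
Up to a dilation, the second one is the field \eqref{eq:sphere} of a single point
charge on the sphere. Let $\xi_1,\xi_2,\ldots$ be independent and uniformly
distributed on the square $[-1,1]+i[-1,1]$. We define
\begin{equation}\label{eq:Q}
Q(z)=Q_0(z)+2\Re\sum_{m=1}^\infty a_m\xi_m\Big(\frac z\rho\Big)^m
p_m\Big(\frac{z\bar z}{\tau}\Big),\qquad
p_m(t)=\frac{1}{(1+t)^{2m}}\sum_{k=0}^m\binom{2m}{k}t^k .
\end{equation}
Without the factors $p_m$ the series would be a power series with radius of
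convergence $\rho$. These factors are very close to $1$ near the droplet, but they
make $Q-Q_0$ real analytic on the whole sphere, see Lemma \ref{lem:field}.

Let $\cQ(z,\zeta)$ be the function that arises from \eqref{eq:Q} when $\bar z$ is
replaced by an independent variable $\zeta$, so that $Q(z)=\cQ(z,\bar z)$. Its series
converges for $|z|\le2/\rho$, $|\zeta|\le\rho$, and we set
\begin{equation}\label{eq:u}
u(z)=\max_{|w|=\rho}\big(\Re\cQ(z,\bar w)+U^{\mu_Q}(w)\big)-\ell,
\qquad |z|\le2/\rho .
\end{equation}
This is a continuous subharmonic function. Since $\cQ(z,\bar w)$ is close to
$z\bar w$, it is a kind of Legendre transform of the exterior potential of the droplet.

\begin{theorem}\label{thm:limit}
Let $0<\eps<1/2$ and let $R$ be large enough, depending on $\eps$. Then the following
holds almost surely for the field \eqref{eq:Q}. There is a domain $\Omega$ containing
$0$, bounded by a smooth Jordan curve in $\{1-\eps<\rho|z|<1+\eps\}$, such that
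\begin{enumerate}
\item[\rm (a)] $\frac1n\log|P_n|\to u$ in $L^1_{loc}(\Omega)$,
\item[\rm (b)] $\nu=\frac1{2\pi}\Delta u\big|_\Omega$ is a probability measure and
$\nu_n\to\nu$ weakly,
\item[\rm (c)] on $\Omega\cap\{\rho|z|>\eps\}$ the measure $\nu$ has a smooth density with
\[
(1-\eps)\frac{\rho}{2\pi|z|}\le\frac{d\nu}{dA}(z)\le(1+\eps)\frac{\rho}{2\pi|z|}.
\]
\end{enumerate}
\end{theorem}

By part (c) the annulus $\eps<\rho|z|<1-\eps$ has $\nu$-measure at least $1-3\eps$.
So Theorem~\ref{thm:main} follows from Theorem \ref{thm:limit} with $Q_0(z)=|z|^2$,
together with Lemma \ref{lem:field}(a).

The same phenomenon occurs for fields of positive charges that are disjoint from the
droplet, which is the class considered in \cite{CK19}. For large $R$,
\[
d\sigma(\rho e^{i\theta})=\Big(1+2\Re\sum_{m=1}^\infty m a_m\xi_me^{im\theta}\Big)
\frac{d\theta}{2\pi}
\]
is a probability measure with a smooth positive density on the circle $|z|=\rho$. Put
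\begin{equation}\label{eq:Qcharge}
Q(z)=\tau\log(1+|z|^2/\tau)+2U^\sigma(z)+2\log\rho .
\end{equation}
Up to a dilation and a constant, this is the field \eqref{eq:sphere} of a point charge
at the north pole and a charged circle of latitude. Expanding the logarithm in $U^\sigma$,
we see that for $|z|\le\rho$ it equals \eqref{eq:Q} with every $p_m$ replaced by $1$.
We define $\cQ$ and $u$ accordingly.

\begin{theorem}\label{thm:charge}
The conclusions of Theorem \ref{thm:limit} also hold for the field \eqref{eq:Qcharge}.
\end{theorem}

\begin{remark}
The multiple Szeg\H{o} curves of Lee and Yang \cite{LeeYang} are defined through a maximum
of finitely many harmonic functions. In \eqref{eq:u} the maximum is over a continuum,
and this is why $\Delta u$ is spread over an open set.

The density in part (c) can be guessed as follows. For $Q_0(z)=|z|^2$, a formal first
order expansion in the $\xi_m$ adds to $z^n$ a polynomial that resembles a multiple of
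$\sum_{k<n}\bar\xi_{n-k}(n\rho z)^k/k!$. The zeros of such random polynomials have the
limiting density $\rho/(2\pi|z|)$ on $|z|<1/\rho$, see \cite{KZ}. This is not a proof,
since $Q-Q_0$ is fixed and is multiplied by $n$ in the weight.
\end{remark}

\subsection{Typical smooth external fields}

Next we start from an arbitrary external field $Q_0$. Let $Y_{m,i}$, $|i|\le m$, be real
spherical harmonics of degree $m$, orthonormal for the normalized area measure on $\S^2$.
Let now $(a_m)$ be any positive sequence with $\sum m^2a_m<\infty$, let the $\xi_{m,i}$ be
independent and uniform on $[-1,1]$, and put
\begin{equation}\label{eq:Qrandom}
Q=Q_0+q,\qquad q=\sum_{m=1}^\infty\sum_{|i|\le m}a_m\xi_{m,i}Y_{m,i}.
\end{equation}
The series converges uniformly because $|Y_{m,i}|\le\sqrt{2m+1}$. We measure weak
convergence by the distance $\dist(\mu,\nu)=\sup|\int f\,d(\mu-\nu)|$, where the supremum
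is over all $1$-Lipschitz functions with $|f|\le1$.

\begin{theorem}\label{thm:smooth}
Let $Q_0$ be any external field and let $Q$ be given by \eqref{eq:Qrandom}.
\begin{enumerate}
\item[\rm (a)] If $a_m^{1/m}\to1$, then almost surely $\nu_n\to\mu_Q$ weakly.
\item[\rm (b)] For every $\eps>0$ there are $\gamma>0$ and $c_0>0$ such that, if
$a_m=ce^{-\gamma m}$ with $0<c\le c_0$, then almost surely
$\limsup_{n\to\infty}\dist(\nu_n,\mu_Q)\le\eps$.
\end{enumerate}
\end{theorem}

There is no assumption on the shape or the topology of the droplet. In part (a) we may
take $a_m=ce^{-\sqrt m}$, or any other sequence with subexponential decay, so that $q$ is
$C^\infty$ and as small as we like. Hence for a typical smooth field the zeros have the same
limiting distribution as the eigenvalues, and no mother body appears.

In part (b) the function $q$ is real analytic on the sphere. So for every configuration of
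point charges on the sphere (rotated so that one charge is at the north pole), an
arbitrarily small real analytic perturbation spreads the zeros almost uniformly over the droplet.

\begin{remark}
Our theorems do not contradict the conjecture of \cite{BKP} for the unperturbed point charge
fields, or for polynomial fields. They show that any proof in those cases has to use more than
real analyticity.
\end{remark}

\begin{remark}
Related effects are known for other objects. Widom \cite{Widom} linked the eigenvalue
distribution of Toeplitz matrices to the failure of analytic continuation of the symbol. Hager
and Sj\"ostrand \cite{HagerSjostrand} proved Weyl laws for non-selfadjoint operators under small
random perturbations. Christ \cite{Christ} showed that reproducing kernels for smooth weights
can decay slowly off the diagonal. Simon and Totik \cite{SimonTotik} constructed measures on the
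unit circle whose orthogonal polynomials have arbitrary zero distributions along subsequences.
In our results the field is chosen once, independently of $n$, and the limits are along the full
sequence.
\end{remark}

\subsection{Overview}

Section \ref{sec:prep} contains standard facts on weighted polynomials and Lemma
\ref{lem:random}, which is the only place where probability is used. The lemma says that $P_n(z)$
is almost never much smaller than its derivative with respect to one of the random coefficients.
Lower bounds for $|P_n|$ therefore follow from lower bounds for first variations.

In section \ref{sec:smooth} we prove Theorem \ref{thm:smooth}. A suitable variation shows that the
increments of $U^{\nu_n}-U^{\mu_Q}$ over a distance $\delta$ are of order $\delta^2$ on average. This
forces the limit to be constant.

In section \ref{sec:prep2} we reduce Theorems \ref{thm:limit} and \ref{thm:charge} to an upper and a
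lower bound, stated in Proposition \ref{prop:bounds}. They are proved in sections \ref{sec:upper} and
\ref{sec:lower}. Both use an approximate reproducing kernel. Its construction is a one dimensional form
of the method of Berman, Berndtsson and Sj\"ostrand \cite{BBS}, for which exponentially small errors
were obtained in \cite{RSV}. We need the kernel far outside the droplet, and so we give the complete
argument.

\section{Preparation for the proofs}\label{sec:prep}

We write $\langle f_1,f_2\rangle=\int f_1\overline{f_2}\,e^{-nQ}dA$, and $\|\cdot\|$ for the
corresponding norm. The orthogonal projection onto the polynomials of degree less than $n$ is
denoted by $\Pi$, and its kernel by $K$, so that
\[
\Pi f(z)=\int K(z,w)f(w)e^{-nQ(w)}dA(w).
\]

\subsection{Weighted polynomials}

Put
\[
g=-U^{\mu_Q},\qquad \check Q=\ell+2g .
\]
By \eqref{eq:frostman} we have $\check Q\le Q$, with equality on $D$. The function $\check Q$ is the
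largest subharmonic minorant of $Q$ that is at most $2\log|z|+O(1)$ at infinity
\cite[Theorem I.4.1]{SaffTotik}. Hence a change of $Q$ by at most $\eps$ changes $\check Q$ by at most
$\eps$.

\begin{lemma}\label{lem:standard}
Let $Q$ be an external field.
\begin{enumerate}
\item[\rm (a)] If $\deg p\le2n$, then $|p|\le e^{n\check Q}\max_D|p|e^{-nQ}$ on $\C$.
\item[\rm (b)] We have $\max_D|p|^2e^{-nQ}\le e^{o(n)}\|p\|^2$ uniformly for all polynomials $p$. If
$\deg p\le n$, then $|p|^2\le e^{n\check Q+o(n)}\|p\|^2$ uniformly on $\C$.
\item[\rm (c)] $\frac1n\log\|P_n\|^2\to-\ell$, and $\frac1n\log K(z,z)\to\check Q(z)$ for every $z\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem III.2.1]{SaffTotik}. The first statement in (b) follows from the mean value
inequality on small disks and the continuity of $Q$ near $D$. The second one follows by applying (a) to $p^2$.

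Part (b) gives the upper bound for $K(z,z)$ and, on letting the variable tend to infinity, the lower bound
for $\|P_n\|$. By \cite[Theorems III.3.1 and III.5.1]{SaffTotik} there are monic polynomials $p$ of degree
$n$ with $|p|^2e^{-nQ}\le e^{-n\ell+o(n)}$, and for given $z$ there are polynomials $\tilde p$ of degree less
than $n$ with $|\tilde p|^2e^{-(n-1)Q}\le1$ and $|\tilde p(z)|^2\ge e^{n\check Q(z)-o(n)}$. By (a) we have
$\|p\|^2\le e^{-n\ell+o(n)}\int e^{n(\check Q-Q)}dA$, and clearly $\|\tilde p\|^2\le\int e^{-Q}dA$. Both
integrals are bounded for large $n$, which gives the two remaining bounds.
\end{proof}

By parts (b) and (c) we have $\frac1n\log|P_n|\le g+o(1)$. Since $P_n$ is monic, the mean of
$\frac1n\log|P_n|$ over the unit circle is nonnegative. Therefore the subharmonic functions
$\frac1n\log|P_n|$ form a precompact sequence in $L^1_{loc}(\C)$.

\subsection{Variation of the external field}

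In the next lemma $\Sigma$ is either $\C$ or a closed disk on which $Q_0$ is finite. The inner product, the
projection $\Pi$ and the polynomial $P_n$ are defined by integration over $\Sigma$.

\begin{lemma}\label{lem:random}
Let $Q_0$ be an external field and $Q=Q_0+\sum_{j\ge1}t_j\psi_j$ on $\Sigma$. Here the $\psi_j$ are real and
continuous with $\sum_j\sup_\Sigma|\psi_j|\le B<\infty$, and the $t_j$ are independent and uniform on $[-1,1]$.
Then almost surely, for almost every $z\in\C$, we have
\[
|\Pi(\psi_jP_n)(z)|\le n^{11}|P_n(z)|,\qquad j=1,\ldots,n^3,
\]
for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Fix $z$. Constants in this proof depend only on $z$, $Q_0$, $\Sigma$ and $B$. We have
$\|P_n\|\le\|w^n\|\le C^n$. We also have $|p(z)|\le C^n\|p\|$ if $\deg p\le n$, because $Q$ is bounded on some
disk in $\Sigma$.

Fix $j$ and all coefficients other than $t_j$, and let $f(t)$ be the value of $P_n(z)$ for $t_j=t$. Take
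$t_0\in[-1,1]$, and let $P_n$, $\Pi$ and the norm refer to $t_j=t_0$. For complex $t$ with
$|t-t_0|\le r=1/(3nB)$ we write $e^{-n(t-t_0)\psi_j}=1+\delta_t$. Then $|\delta_t|\le1/2$, and so
\[
P^{(t)}=P_n-(I+\Pi\delta_t\Pi)^{-1}\Pi(\delta_tP_n)
\]
is a monic polynomial of degree $n$ that depends holomorphically on $t$, with $\|P^{(t)}\|\le2\|P_n\|$. It
satisfies $\Pi((1+\delta_t)P^{(t)})=0$, so for real $t$ it is the orthogonal polynomial for $t_j=t$. Thus $f$
extends holomorphically to the disk $|t-t_0|\le r$, where $|f|\le C^n$, and
\begin{equation}\label{eq:variation}
f'(t_0)=n\,\Pi(\psi_jP_n)(z).
\end{equation}

Let $f_0$ be the Taylor polynomial of $f$ at $t_0$ of degree $n^2$. For large $n$, Cauchy's estimates give
$|f-f_0|+|f'-f_0'|\le e^{-2n^2}$ on $|t-t_0|\le r/10$. Suppose that a point $t$ in this smaller disk satisfies
\begin{equation}\label{eq:bad}
|f(t)|\ge e^{-n^2}\qquad\text{and}\qquad|f'(t)|>n^{12}|f(t)|.
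\end{equation}
Then $|f_0'(t)|>\frac12n^{12}|f_0(t)|$, and so $t$ is within distance $2n^{-10}$ of one of the at most $n^2$ zeros
of $f_0$. We can cover $[-1,1]$ by $O(n)$ of the smaller disks. Hence \eqref{eq:bad} has probability $O(n^{-7})$,
and the probability that it occurs for some $j\le n^3$ is $O(n^{-4})$.

By the Borel--Cantelli lemma and Fubini's theorem, almost surely and for almost every $z$, this happens for only
finitely many $n$. Finally, the set where $|P_n|<e^{-n^2}$ is covered by $n$ disks of radius $e^{-n}$, so almost
every $z$ belongs to it for only finitely many $n$. The lemma now follows from \eqref{eq:variation}.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

By a polynomial on $\S^2$ we mean the restriction of a polynomial on $\R^3$. The function
$(1+|w|^2)e^{-\check Q(w)}$ is positive and continuous on $\S^2$. So for every $\eps>0$ there is a positive
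polynomial $T$ on $\S^2$ with
\begin{equation}\label{eq:T}
e^{-\check Q(w)-\eps}\le\frac{T(w)}{1+|w|^2}\le e^{-\check Q(w)+\eps},\qquad w\in\C.
\end{equation}
Both parts of Theorem \ref{thm:smooth} come from the following estimate.

\begin{proposition}\label{prop:smooth}
Let $Q$ be given by \eqref{eq:Qrandom}, and suppose that $\gamma=\limsup\frac1m\log\frac1{a_m}$ is finite. Then the
following holds almost surely. If $T$ has degree $d$ and satisfies \eqref{eq:T}, if $\eta=2\eps+\gamma(d+1)\le1$,
and if $D\subset\{|w|\le L\}$, then
\[
\limsup_{n\to\infty}\dist(\nu_n,\mu_Q)\le C_L\sqrt\eta,
\]
where $C_L$ depends only on $L$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:random} to the functions $a_mY_{m,i}$, ordered by degree, and we fix a realization for which
its conclusion holds. Let $z$ be outside the exceptional set of that lemma. A complex polynomial $\vphi$ on $\S^2$ of
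degree at most $(d+1)n$ is a constant plus a combination of $O(n^2)$ of the $Y_{m,i}$, with coefficients bounded by
$\sup|\vphi|$. Since $\Pi P_n=0$, we get
\begin{equation}\label{eq:test}
|\Pi(\vphi P_n)(z)|\le e^{\gamma(d+1)n+o(n)}\,|P_n(z)|\,\sup|\vphi|,
\end{equation}
uniformly in $\vphi$. We choose
\[
\vphi(w)=\overline{K(z,w)P_n(w)}\,\Big(\frac{T(w)}{1+|w|^2}\Big)^n .
\]
The quotients of $1$, $w$, $\bar w$ and $|w|^2$ by $1+|w|^2$ are polynomials of degree one on $\S^2$. Hence
$w^j\bar w^k(1+|w|^2)^{-n}$ has degree at most $n$ for $0\le j,k\le n$, and $\vphi$ has degree at most $(d+1)n$.

The function $p(w)=\overline{K(z,w)}P_n(w)$ is a nonzero polynomial in $w$ of degree less than $2n$. Let
$M=\max_D|p|e^{-nQ}$. By Lemma \ref{lem:standard}(a) and \eqref{eq:T} we have $\sup|\vphi|\le e^{\eps n}M$. On the
other hand, \eqref{eq:T} and $\check Q\le Q$ give
\[
\Pi(\vphi P_n)(z)=\int|p|^2\Big(\frac{T}{1+|w|^2}\Big)^ne^{-nQ}dA
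\ge e^{-\eps n}\int|p|^2e^{-2nQ}dA\ge e^{-\eps n-o(n)}M^2,
\]
where the last step is Lemma \ref{lem:standard}(b) with $2n$ in place of $n$. So \eqref{eq:test} yields
$M\le e^{\eta n+o(n)}|P_n(z)|$. Using Lemma \ref{lem:standard}(a) once more, we obtain
\begin{equation}\label{eq:key}
|K(z,w)|\,|P_n(w)|\le e^{\eta n+o(n)}\,|P_n(z)|\,e^{n\check Q(w)},\qquad\text{uniformly in } w\in\C.
\end{equation}

Put
\[
F_n=g-\frac1n\log|P_n|,\qquad G_n(w)=\ell+g(z)+g(w)-\frac1n\log|K(z,w)| .
\]
Then \eqref{eq:key} reads $F_n(z)-F_n(w)\le G_n(w)+\eta+o(1)$. We have $G_n\ge-o(1)$ by
$|K(z,w)|^2\le K(z,z)K(w,w)$ and Lemma \ref{lem:standard}(b). Hence the same upper bound holds for the positive part
$(F_n(z)-F_n(w))_+$. Let $g_\delta(z)$ be the mean of $g$ over the disk $|w-z|<\delta$. Since $\log|K(z,\cdot)|$ is
subharmonic, the mean of $G_n$ over this disk is at most
\[
\ell+g(z)+g_\delta(z)-\frac1n\log K(z,z),
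\]
which tends to $g_\delta(z)-g(z)$ by Lemma \ref{lem:standard}(c).

Every subsequence has a further subsequence along which $F_n\to F$ in $L^1_{loc}$ and almost everywhere. Along it
$\nu_n$ converges vaguely to a measure $\nu$ of mass at most one, and $\Delta F=2\pi(\mu_Q-\nu)$. We have shown that
\[
\frac1{\pi\delta^2}\int_{|w-z|<\delta}(F(z)-F(w))_+\,dA(w)\le g_\delta(z)-g(z)+\eta
\]
for almost every $z$. The function $g_\delta-g$ is nonnegative. Its integral over $\C$ is an absolute constant times
$\delta^2$, because this is so for a point mass and $\mu_Q$ is a probability measure. We integrate over $|z|\le L+2$ and
use the symmetry between $z$ and $w$ to find
\begin{equation}\label{eq:increments}
\iint_{|z|,|w|\le L+2,\ |z-w|<\delta}|F(z)-F(w)|\,dA(z)dA(w)\le C_L\delta^2(\delta^2+\eta).
\end{equation}

Let $\chi_\delta$ be a standard radial mollifier at scale $\delta\le1$. Since $\nabla\chi_\delta$ has integral zero,
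\eqref{eq:increments} shows that the integral of $|\nabla(\chi_\delta*F)|$ over $|z|\le L+1$ is at most
$C_L(\delta+\eta/\delta)$. For a $1$-Lipschitz function $f$ with support in $|z|\le L+1$ we therefore have
\[
\Big|\int f\,d(\mu_Q-\nu)\Big|\le2\delta+\frac1{2\pi}\Big|\int\nabla f\cdot\nabla(\chi_\delta*F)\,dA\Big|
\le C_L(\delta+\eta/\delta).
\]
We take $\delta=\sqrt\eta$. Choosing $f$ to be a cutoff that equals $1$ on $|z|\le L$, we see that all but
$C_L\sqrt\eta+o(1)$ of the mass of $\nu_n$ is captured by this cutoff. So the restriction on the support of $f$ can be
dropped for bounded $f$. The convergence is uniform in $f$ by the Arzel\`a--Ascoli theorem, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
In part (a) we have $\gamma=0$. Then $\eta=2\eps$ is arbitrarily small, and $\nu_n\to\mu_Q$.

For part (b), let $0<\eps'<1/5$. Choose a polynomial $T$, of degree $d$ say, that satisfies \eqref{eq:T} for the field
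$Q_0$ with $\eps'$ in place of $\eps$. Put $\gamma=\eps'/(d+1)$, and take $c_0$ so small that $|q|\le\eps'$ for all
realizations. Then $T$ satisfies \eqref{eq:T} for $Q$ with $2\eps'$, so that $\eta=5\eps'$. The droplet of $Q$ lies in the
bounded set $\{Q_0\le\check Q_0+2\}$, so $L$ depends only on $Q_0$. It remains to take $\eps'$ with
$C_L\sqrt{5\eps'}\le\eps$.
\end{proof}

\section{Preparation for the proofs of Theorems \ref{thm:limit} and \ref{thm:charge}}\label{sec:prep2}

From now on $Q$ is given by \eqref{eq:Q} or by \eqref{eq:Qcharge}. In the second case $p_m$ stands for the constant $1$.
The number $R$ is large, and $C$ denotes absolute constants. Implied constants do not depend on $R$ or on the $\xi_m$.
All statements are valid for every choice of the $\xi_m$ unless we say otherwise.

\subsection{The external field}

We put
\[
Z_m(w)=\Big(\frac w\rho\Big)^mp_m\Big(\frac{|w|^2}\tau\Big),\qquad
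V(z)=\sum_{m\ge1}a_m\xi_m\Big(\frac z\rho\Big)^m,\qquad V^*(\zeta)=\overline{V(\bar\zeta)} .
\]
The function $V$ is holomorphic in $|z|<\rho$ and $C^\infty$ on the closed disk.

\begin{lemma}\label{lem:field}
\begin{enumerate}
\item[\rm (a)] For the field \eqref{eq:Q}, the function $Q-Q_0$ is real analytic on $\C\cup\{\infty\}$. It is $O(1/R)$ on
$\C$, and so are its derivatives of orders one and two.
\item[\rm (b)] We have
\[
\cQ(z,\zeta)=z\zeta+V(z)+V^*(\zeta)+E(z,\zeta),
\]
where $E$ is holomorphic and $O(1/R)$ on
\[
W=\{|z|<8\rho,\ |\zeta|<8\rho,\ |z\zeta|<32R^2\}.
\]
Moreover $|(\zeta/\rho)^m(p_m(z\zeta/\tau)-1)|\le2^{-m}$ on $W$, and $|Z_m(w)|\le2^{-m}$ for $|w|\le R$.
\item[\rm (c)] We have $|Q(w)-|w|^2|\le1$ for $|w|\le R$, and $Q(w)\ge\frac34R^2+4\log(|w|/R)$ for $|w|\ge R$. The droplet
lies in $|w|\le3$, and $\ell\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=1/(1+t)$ and $b=\max(|v|,|1-v|)$. The polynomial $\sum_{k\le m}\binom{2m}k(1-v)^kv^{2m-k}$ equals $p_m(t)$, and the
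complementary sum over $k>m$ equals $1-p_m(t)$. Hence
\begin{equation}\label{eq:pm}
|p_m(t)|\le(4b|v|)^m,\qquad|1-p_m(t)|\le(4b|1-v|)^m .
\end{equation}
For $t=|w|^2/\tau$ we have $b\le1$ and $4|w|v/\rho=\sqrt t/(1+t)\le1/2$. So $|Z_m|\le2^{-m}$ on $\C$ in the case
\eqref{eq:Q}. Now $Z_m$ is a polynomial in $wv$ and $v$, and these two functions are real analytic on the sphere. By
\eqref{eq:pm} and continuity, every point of the sphere has a complex neighborhood on which the extension of $Z_m$ is bounded by
$(3/4)^m$ for all $m$. Thus $R(Q-Q_0)$ is real analytic on the sphere. As a function of $w/\rho$ it does not depend on $R$, and
(a) follows.

On $W$ we have $z\zeta/\tau=O(R^{-4})$, so that $|1-p_m(z\zeta/\tau)|\le(CR^{-4})^m$ by \eqref{eq:pm}. We also have
$\tau\log(1+z\zeta/\tau)-z\zeta=O(R^{-2})$ there. This proves (b). The bound on $Z_m$ is trivial in the case \eqref{eq:Qcharge}.

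The first inequality in (c) follows from (b). For $|w|\ge R$ we have
\[
Q_0(w)\ge\tau\log(1+|w|^2/\tau)\ge R^2-1+6\log(|w|/R),
\]
and in both cases $Q(w)\ge Q_0(w)-1-2\log^+(|w|/\rho)$. This gives the second inequality. Since $Q\le2$ on the unit disk, the
maximum principle gives $\check Q(w)\le2+2\log^+|w|$. Hence $\ell\le2$, and $\check Q<Q$ for $|w|>3$.
\end{proof}

\subsection{Restriction to a disk}

In the rest of the paper $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ and $\Pi$ are defined by integration over the disk
$\Sigma=\{|w|\le R\}$. We write $P$ for the monic orthogonal polynomial of degree $n$ on $\Sigma$, and $h=\|P\|^2$. The symbol
$P_n$ keeps its meaning from \eqref{eq:OP}. A quantity is called \emph{negligible} if it is $O(e^{-nR^2/20})$ as $n\to\infty$.

\begin{lemma}\label{lem:disk}
\begin{enumerate}
\item[\rm (a)] $h\le C^n$, and $|f(w)|\le C^n(1+|w|)^n\|f\|$ for polynomials $f$ of degree at most $n$.
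\item[\rm (b)] $P_n(z)-P(z)$ is negligible for $|z|\le1$.
\item[\rm (c)] $\frac1n\log h\to-\ell$, and $\frac1n\log|P|\to g$ uniformly on $|w|\ge\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h\le\|w^n\|^2\le C^n$ by Lemma \ref{lem:field}(c). The mean value inequality gives $|f|\le C^n\|f\|$ on the unit disk,
and (a) follows from the maximum principle for $f(w)/w^n$.

By (a) and Lemma \ref{lem:field}(c), for $n\ge2$ and $\deg f\le n$,
\begin{equation}\label{eq:tail}
\int_{|w|>R}|f|^2e^{-nQ}dA\le e^{-nR^2/2}\|f\|^2 .
\end{equation}
So the norms over $\Sigma$ and over $\C$ of such polynomials differ by a factor of at most $2$. The minimal property of $P_n$ then
gives $\|P_n\|^2\le4h$. The polynomial $f=P_n-P$ has degree less than $n$, and by the two orthogonality relations
\[
\|f\|^2=\langle P_n,f\rangle=-\int_{|w|>R}P_n\bar fe^{-nQ}dA\le e^{-nR^2/2}\|P_n\|\,\|f\| .
\]
Together with (a) this proves (b).

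The comparison of norms and Lemma \ref{lem:standard} give $\frac1n\log h\to-\ell$ and $\frac1n\log|P|\le g+o(1)$. The zeros of $P$ lie
in $\Sigma$, by Fej\'er's theorem that the zeros of an orthogonal polynomial lie in the convex hull of the support. Hence
$g-\frac1n\log|P|$ is harmonic in $|w|>R$, including at infinity where it vanishes, and it is at least $-o(1)$. Harnack's inequality
completes the proof.
\end{proof}

\subsection{The domain $\Omega$}

We use the variables $x=\rho z$ and $y=\bar w/\rho$, with $|x|\le2$ and $1/2\le|y|\le1$. Put
\[
\Phi(x,y)=\cQ(x/\rho,\rho y)-\int\log(\rho y-\bar s)\,d\mu_Q(s)-\ell .
\]
Its real part is single valued, and $u=\max_{|y|=1}\Re\Phi$. By Lemma \ref{lem:field},
\begin{equation}\label{eq:Phi}
\Phi(x,y)=xy-\log y-\log\rho-\ell+e(x,y),
\end{equation}
where
\[
e(x,y)=E(x/\rho,\rho y)+V(x/\rho)+V^*(\rho y)-\int\log\Big(1-\frac{\bar s}{\rho y}\Big)d\mu_Q(s).
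\]
The function $e$ is holomorphic in the interior of our region and $C^\infty$ up to the boundary, and it is $O(1/R)$ together with its
derivatives up to order three. In particular
\begin{equation}\label{eq:ularge}
u\ge-\log\rho-3>-R^2/20,
\end{equation}
so negligible quantities are exponentially smaller than $e^{nu}$.

\begin{lemma}\label{lem:Omega}
For $R$ large, depending on $\eps$, there is a domain $\Omega$ as in Theorem \ref{thm:limit} such that
$\nu=\frac1{2\pi}\Delta u|_\Omega$ is a probability measure with property {\rm (c)} of that theorem. Moreover, for every $z\in\Omega$ the
maximum of $\Re\Phi(x,\cdot)$ over $|y|=1$ is attained at a point where
\begin{equation}\label{eq:inward}
\Re\big(y\,\partial_y\Phi(x,y)\big)<0 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof implied constants may depend on $\eps$, and we regard $u$ as a function of $x$. For $\eps\le|x|\le2$, the function
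$\Re(xy)$ has a unique and nondegenerate maximum on $|y|=1$, at $y=\bar x/|x|$. By \eqref{eq:Phi} and the implicit function theorem,
$\Re\Phi(x,\cdot)$ has a unique maximum point $y(x)$ as well. It is a smooth function of $x$, and $y(x)=\bar x/|x|+O(1/R)$ in the $C^1$
norm. Therefore $u$ is smooth there, and
\begin{equation}\label{eq:du}
2\partial_xu=\partial_x\Phi(x,y(x))=\bar x/|x|+O(1/R)\qquad\text{in the $C^1$ norm}.
\end{equation}
So $\Delta u=1/|x|+O(1/R)$, which is property (c) in the variable $x$.

At $y=y(x)$ the angular derivative of $\Re\Phi$ vanishes, which means that $y\,\partial_y\Phi$ is real. Call this real number $s(x)$. By
\eqref{eq:Phi} we have $s(x)=|x|-1+O(1/R)$ in the $C^1$ norm. Thus $\{s=0\}$ is a smooth Jordan curve $\Gamma$ close to the unit circle.
We let $\Omega$ be its interior, rescaled to the variable $z$. Then \eqref{eq:inward} holds at $y(x)$ if $z\in\Omega$ and $|x|\ge\eps$.
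For $|x|<\eps$ it holds for all $|y|=1$, again by \eqref{eq:Phi}.

On $\Gamma$ we have $\partial_y\Phi(x,y(x))=0$. By Green's formula and \eqref{eq:du},
\[
\nu(\Omega)=\frac1{2\pi i}\oint_\Gamma2\partial_xu\,dx=\frac1{2\pi i}\oint_\Gamma d\,\Phi(x,y(x)).
\]
The only multivalued term in \eqref{eq:Phi} is $-\log y$, and $y(x)$ has winding number $-1$ along $\Gamma$. Hence $\nu(\Omega)=1$.
\end{proof}

Theorems \ref{thm:limit} and \ref{thm:charge} now reduce to the following two bounds.

\begin{proposition}\label{prop:bounds}
For every $z\in\Omega$ we have
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log|P(z)|\le u(z).
\end{equation}
Almost surely, for almost every $z\in\Omega$, we have
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log|P(z)|\ge u(z).
\end{equation}
\end{proposition}

Indeed, by Lemma \ref{lem:disk}(b) and \eqref{eq:ularge}, the proposition shows that almost surely $\frac1n\log|P_n|\to u$ almost everywhere
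in $\Omega$. The sequence is precompact in $L^1_{loc}$, so it converges in $L^1_{loc}(\Omega)$. Taking Laplacians we get $\nu_n\to\nu$ vaguely
in $\Omega$. Since $\nu_n$ and $\nu$ are probability measures, the convergence is weak in $\C$. The remaining statements are in Lemma
\ref{lem:Omega}.

\section{Proof of the upper bound in Proposition \ref{prop:bounds}}\label{sec:upper}

Fix $z\in\Omega$, so that $|z|\le2/\rho$.

\subsection{An approximate reproducing kernel}

For $0<\lambda\le4$ we define the union of two bidisks
\[
W_\lambda=\{|w|<2R,\ |\zeta|<\lambda R\}\cup\{|w|<2/R,\ |\zeta|<\lambda\rho\}.
\]
The first bidisk is where we integrate. The second one lets us follow the kernel up to $|\zeta|=\rho$. On the first bidisk we put
$\Theta(w,\zeta)=\cQ(w,\zeta)-\cQ(z,\zeta)$. The terms with $V$ and $V^*$ drop out of its $\zeta$-derivative, and
\begin{equation}\label{eq:kappa}
\partial_\zeta\Theta=(w-z)\kappa,\qquad
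\kappa(w,\zeta)=1+\frac{\partial_\zeta E(w,\zeta)-\partial_\zeta E(z,\zeta)}{w-z}.
\end{equation}
If we double the radii of the two bidisks in $W_4$, they are still contained in $W$. So $\kappa$ is holomorphic on all of $W_4$, and
$\kappa=1+O(R^{-2})$ there by Cauchy's estimates. By Lemmas \ref{lem:field} and \ref{lem:disk}(a), polynomials $f$ of degree at most $n$ satisfy
\begin{equation}\label{eq:fTheta}
\big|f(w)e^{-n\Theta(w,\bar w)}\big|\le(CR)^ne^{-n|w|^2}\|f\|,\qquad w\in\Sigma .
\end{equation}

The next lemma removes the dependence of an amplitude on $w$.

\begin{lemma}\label{lem:reduction}
Let $\lambda\in\{3,4\}$ and let $\alpha$ be holomorphic on $W_\lambda$ with $|\alpha|\le A$. Then there is a holomorphic function $\beta$ on
$|\zeta|<(\lambda-1)\rho$, depending on $n$, with $|\beta(\zeta)-\alpha(z,\zeta)|\le A/9$ and
\[
\Big|\int_\Sigma\big(\alpha(w,\bar w)-\beta(\bar w)\big)f(w)e^{-n\Theta(w,\bar w)}dA(w)\Big|\le Ae^{-nR^2/10}\|f\|
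\]
for all polynomials $f$ of degree at most $n$.
\end{lemma}

\begin{proof}
Let $J=\lfloor nR^2/20\rfloor$. Starting from $\alpha_0=\alpha$, we define holomorphic functions on $W_\lambda$ by
\[
\alpha_j^\sharp(w,\zeta)=\frac{\alpha_j(w,\zeta)-\alpha_j(z,\zeta)}{(w-z)\kappa(w,\zeta)},\qquad
\alpha_{j+1}=\frac1n\,\partial_\zeta\alpha_j^\sharp .
\]
Each of the two bidisks has the form $\{|w|<r_1,\ |\zeta|<\lambda r_2\}$ with $r_1r_2=2R^2$ and $|z|\le r_1/4$. For fixed $\zeta$, the maximum
principle gives $\sup_w|\alpha_j^\sharp|\le4r_1^{-1}\sup_w|\alpha_j|$. Differentiation in $\zeta$ costs a factor $J/r_2$ if we decrease $\lambda$
by $1/J$. One step therefore multiplies the bound by at most $4J/(nr_1r_2)\le1/10$, and so
\begin{equation}\label{eq:alphaj}
|\alpha_j|\le10^{-j}A\qquad\text{on } W_{\lambda-j/J},\qquad j=0,\ldots,J.
\end{equation}
We set $\beta(\zeta)=\sum_{j<J}\alpha_j(z,\zeta)$. The bound for $\beta$ follows from \eqref{eq:alphaj} on the second bidisk.

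On the first bidisk, \eqref{eq:kappa} gives
\[
\alpha_je^{-n\Theta}=\alpha_j(z,\zeta)e^{-n\Theta}+\alpha_{j+1}e^{-n\Theta}
-\frac1n\partial_\zeta\big(\alpha_j^\sharp e^{-n\Theta}\big).
\]
Summing over $j<J$ we find
\[
(\alpha-\beta)e^{-n\Theta}=\alpha_Je^{-n\Theta}-\frac1n\,\partial_\zeta\Big(\sum_{j<J}\alpha_j^\sharp e^{-n\Theta}\Big).
\]
We put $\zeta=\bar w$, multiply by $f(w)$ and integrate over $\Sigma$. By \eqref{eq:fTheta} and \eqref{eq:alphaj}, the first term on the right
contributes at most $10^{-J}(CR)^nA\|f\|$. The second term is a $\bar w$-derivative, since $f$ is holomorphic. By Green's formula it becomes an
integral over $|w|=R$, which is at most $(CR)^ne^{-nR^2}A\|f\|$. Since $\frac1{20}\log10>\frac1{10}$, the lemma follows for large $R$.
\end{proof}

We apply the lemma with $\alpha=\kappa$ and $\lambda=4$. From now on $\beta$ denotes the resulting function. It is holomorphic in $|\zeta|<3\rho$,
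where $|\beta-1|\le1/4$. Define $k$ by
\begin{equation}\label{eq:k}
\overline{k(w)}=\frac n\pi\,\beta(\bar w)\,e^{n\cQ(z,\bar w)} .
\end{equation}
Then $k$ is holomorphic in $|w|<\rho$ and continuous on $|w|\le\rho$.

\begin{lemma}\label{lem:reproducing}
For polynomials $f$ of degree at most $n$ we have
\[
f(z)=\langle f,k\rangle+O\big(ne^{-nR^2/10}\|f\|\big).
\]
\end{lemma}

\begin{proof}
We apply the Cauchy--Pompeiu formula on $\Sigma$ to $f(w)e^{-n\Theta(w,\bar w)}$, whose value at $w=z$ is $f(z)$. By \eqref{eq:kappa} this gives
\[
f(z)=\frac n\pi\int_\Sigma\kappa(w,\bar w)f(w)e^{-n\Theta(w,\bar w)}dA(w)
+\frac1{2\pi i}\oint_{|w|=R}\frac{f(w)e^{-n\Theta(w,\bar w)}}{w-z}\,dw .
\]
The boundary integral is within the stated error by \eqref{eq:fTheta}. By Lemma \ref{lem:reduction} we may replace $\kappa$ by $\beta(\bar w)$, and
then the first term becomes $\langle f,k\rangle$.
\end{proof}

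\subsection{A contour integral}

For $|w|\ge\rho/2$ we put
\[
\Psi(w)=\frac1{P(w)}\int_\Sigma\frac{|P(s)|^2e^{-nQ(s)}}{w-s}\,dA(s).
\]
Since $|w/(w-s)-1|\le1/2$ for $s\in\Sigma$, we have
\begin{equation}\label{eq:Psi}
\tfrac12h\le|wP(w)\Psi(w)|\le\tfrac32h .
\end{equation}

\begin{lemma}\label{lem:hermite}
Let $f$ be holomorphic in $|w|<\rho$ and continuous on $|w|\le\rho$. Then
\[
\langle f,P\rangle=\frac1{2\pi i}\oint_{|w|=\rho}f(w)\Psi(w)\,dw,\qquad
\|f-\Pi f\|\le2\sqrt h\,\max_{|w|=\rho}|f/P| .
\]
In particular $|\langle f,P\rangle|\le2h\max_{|w|=\rho}|f/P|$.
\end{lemma}

\begin{proof}
Let $f_1$ be the polynomial of degree less than $n$ that interpolates $f$ at the zeros of $P$. Hermite's formula states that
\[
f(s)-f_1(s)=\frac{P(s)}{2\pi i}\oint_{|w|=\rho}\frac{f(w)}{P(w)(w-s)}\,dw,\qquad s\in\Sigma .
\]
Taking the inner product with $P$ gives the identity. The formula also shows that $|f-f_1|\le2|P|\max_{|w|=\rho}|f/P|$ on $\Sigma$, which gives the
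inequalities.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $M=h\max_{|w|=\rho}|k/P|$. By \eqref{eq:k}, Lemma \ref{lem:disk}(c) and \eqref{eq:u},
\begin{equation}\label{eq:M}
M=e^{nu(z)+o(n)} .
\end{equation}
By Lemma \ref{lem:reproducing}, $P(z)$ differs from $\langle P,k\rangle$ by a negligible quantity, and $|\langle P,k\rangle|\le2M$ by Lemma
\ref{lem:hermite}. In view of \eqref{eq:ularge} this proves \eqref{eq:upper}.
\end{proof}

\section{Proof of the lower bound in Proposition \ref{prop:bounds}}\label{sec:lower}

We keep $z\in\Omega$ fixed and write $u=u(z)$. The function $H(w)=wk(w)\Psi(w)$ is holomorphic in $\rho/2<|w|<\rho$ and continuous up to the boundary.
We write its Laurent series as
\[
H(w)=\sum_{m\in\mathbb Z}c_m\Big(\frac w\rho\Big)^{-m}.
\]
By Lemma \ref{lem:hermite},
\begin{equation}\label{eq:cm}
c_m=\langle(w/\rho)^mk,P\rangle,\qquad m\ge0 .
\end{equation}
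We first show that these coefficients are essentially the first variations of $P(z)$, and then that one of them is large.

\subsection{The first variations}

\begin{lemma}\label{lem:first}
Uniformly for $m\ge1$, and up to a negligible quantity,
\[
\Pi\big(\overline{Z_m}P\big)(z)=\overline{c_m}+O(2^{-m}M).
\]
\end{lemma}

\begin{proof}
Recall that $|Z_m|\le2^{-m}$ on $\Sigma$. By Lemma \ref{lem:reproducing}, the left-hand side equals, up to a negligible quantity,
\[
\langle\Pi(\overline{Z_m}P),k\rangle=\langle\overline{Z_m}P,k\rangle-\langle\overline{Z_m}P,k-\Pi k\rangle .
\]
The last term is at most $2\cdot2^{-m}M$ in absolute value by Lemma \ref{lem:hermite}. By \eqref{eq:cm} and \eqref{eq:k},
\[
\langle\overline{Z_m}P,k\rangle=\overline{c_m}+\frac n\pi\int_\Sigma\alpha(w,\bar w)P(w)e^{-n\Theta(w,\bar w)}dA(w),
\]
where $\alpha(w,\zeta)=\beta(\zeta)(\zeta/\rho)^m(p_m(w\zeta/\tau)-1)$. This function is holomorphic on $W_3$, and it is bounded there by
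$\frac54\,2^{-m}$ because of Lemma \ref{lem:field}(b). By Lemma \ref{lem:reduction} we may replace it, with a negligible error, by a function
$\tilde\beta(\bar w)$, where $\tilde\beta$ is holomorphic in $|\zeta|<2\rho$ and $|\tilde\beta|\le2\cdot2^{-m}|\beta|$. The last term then becomes
$\langle P,\tilde k\rangle$, where $\tilde k$ is defined as in \eqref{eq:k} with $\tilde\beta$ in place of $\beta$. Since
$|\tilde k|\le2\cdot2^{-m}|k|$ on $|w|=\rho$, Lemma \ref{lem:hermite} gives $|\langle P,\tilde k\rangle|\le4\cdot2^{-m}M$.
\end{proof}

\subsection{A large Laurent coefficient}

\begin{lemma}\label{lem:large}
There is $\delta>0$, depending on $z$ and the $\xi_m$ but not on $n$, such that
\[
\max_{\delta n\le m\le8n}|c_m|\ge e^{nu-o(n)} .
\]
\end{lemma}

\begin{proof}
For $1/2\le r\le1$ let $u_r=\max_{|y|=r}\Re\Phi(\rho z,y)$, so that $u_1=u$. By \eqref{eq:k}, \eqref{eq:Psi} and Lemma \ref{lem:disk}(c),
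\begin{equation}\label{eq:maxH}
\max_{|w|=r\rho}|H|=e^{nu_r+o(n)},\qquad\text{and hence}\qquad|c_m|\le r^me^{nu_r+o(n)}
\end{equation}
uniformly in $m\in\mathbb Z$. The derivative of $\Re\Phi$ with respect to $\log|y|$ is $\Re(y\,\partial_y\Phi)$. It is at least $-4$ by
\eqref{eq:Phi}, and by \eqref{eq:inward} it is negative at a maximum point on $|y|=1$. So there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:ur}
u+2\delta\log\frac1r\le u_r\le u+4\log\frac1r
\end{equation}
for all $r<1$ that are close to $1$. Fix $r$ so close to $1$ that this holds for both $r$ and $r^2$. Then
\begin{equation}\label{eq:sum}
\sum_{m\in\mathbb Z}|c_m|r^{-m}\ge\max_{|w|=r\rho}|H|\ge r^{-2\delta n}e^{nu-o(n)} .
\end{equation}
Using \eqref{eq:maxH} with radius $1$ we get
\[
\sum_{m<\delta n}|c_m|r^{-m}\le r^{-\delta n}e^{nu+o(n)} .
\]
Using \eqref{eq:maxH} and \eqref{eq:ur} with radius $r^2$ we get
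\[
\sum_{m>8n}|c_m|r^{-m}\le r^{-8n}e^{nu+o(n)}\sum_{m>8n}r^m\le e^{nu+o(n)} .
\]
Both sums are exponentially smaller than the right-hand side of \eqref{eq:sum}. So for all large $n$ there is an $m$ in $[\delta n,8n]$ with
$|c_m|\ge r^{8n}e^{nu-o(n)}$. The lemma follows because $r$ can be arbitrarily close to $1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
On $\Sigma$ we have
\[
Q=Q_0+\sum_{m\ge1}2a_m\big(\Re\xi_m\Re Z_m-\Im\xi_m\Im Z_m\big).
\]
So Lemma \ref{lem:random} applies on $\Sigma$, with the functions $2a_m\Re Z_m$ and $-2a_m\Im Z_m$. It shows that almost surely, for almost every $z$
and all large $n$,
\begin{equation}\label{eq:last}
\big|\Pi\big(\overline{Z_m}P\big)(z)\big|\le n^{11}a_m^{-1}|P(z)|\le e^{o(n)}|P(z)|,\qquad1\le m\le8n .
\end{equation}
Let $z\in\Omega$ be such a point, and for each $n$ let $m\in[\delta n,8n]$ be an index where the maximum in Lemma \ref{lem:large} is attained. By
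\eqref{eq:M} and \eqref{eq:ularge}, the error terms in Lemma \ref{lem:first} are exponentially smaller than $e^{nu}$. Hence the left-hand side of
\eqref{eq:last} is at least $e^{nu-o(n)}$, and \eqref{eq:lower} follows.
\end{proof}

This completes the proof of Proposition \ref{prop:bounds}, and with it the proofs of Theorems \ref{thm:main}, \ref{thm:limit} and \ref{thm:charge}.

\begin{thebibliography}{99}

\bibitem{BBLM}
F. Balogh, M. Bertola, S.-Y. Lee, and K.T-R McLaughlin,
\emph{Strong asymptotics of the orthogonal polynomials with respect to a measure supported on the plane},
Comm. Pure Appl. Math. \textbf{68} (2015), 112--172.

\bibitem{BaloghHarnad}
F. Balogh and J. Harnad,
\emph{Superharmonic perturbations of a Gaussian measure, equilibrium measures and orthogonal polynomials},
Complex Anal. Oper. Theory \textbf{3} (2009), 333--360.

\bibitem{BKP}
S. Berezin, A.B.J. Kuijlaars, and I. Parra,
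\emph{Planar orthogonal polynomials as type I multiple orthogonal polynomials},
SIGMA \textbf{19} (2023), Paper 020; arXiv:2212.06526.

\bibitem{BBS}
R. Berman, B. Berndtsson, and J. Sj\"ostrand,
\emph{A direct approach to Bergman kernel asymptotics for positive line bundles},
Ark. Mat. \textbf{46} (2008), 197--217.

\bibitem{BFKL}
S.-S. Byun, P.J. Forrester, A.B.J. Kuijlaars, and S. Lahiry,
\emph{Orthogonal polynomials in the spherical ensemble with two insertions},
arXiv:2503.15732.

\bibitem{Christ}
M. Christ,
\emph{Slow off-diagonal decay for Szeg\H{o} kernels associated to smooth Hermitian line bundles},
Contemp. Math. \textbf{320} (2003), 77--89.

\bibitem{CK19}
J.G. Criado del Rey and A.B.J. Kuijlaars,
\emph{An equilibrium problem on the sphere with two equal charges},
arXiv:1907.04801.

\bibitem{CK22}
J.G. Criado del Rey and A.B.J. Kuijlaars,
\emph{A vector equilibrium problem for symmetrically located point charges on a sphere},
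Constr. Approx. \textbf{55} (2022), 775--827.

\bibitem{Elbau}
P. Elbau,
\emph{Random normal matrices and polynomial curves},
arXiv:0707.0425.

\bibitem{HagerSjostrand}
M. Hager and J. Sj\"ostrand,
\emph{Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators},
Math. Ann. \textbf{342} (2008), 177--243.

\bibitem{HW}
H. Hedenmalm and A. Wennman,
\emph{Planar orthogonal polynomials and boundary universality in the random normal matrix model},
Acta Math. \textbf{227} (2021), 309--406.

\bibitem{KZ}
Z. Kabluchko and D. Zaporozhets,
\emph{Asymptotic distribution of complex zeros of random analytic functions},
Ann. Probab. \textbf{42} (2014), 1374--1395.

\bibitem{KKL}
M. Kieburg, A.B.J. Kuijlaars, and S. Lahiry,
\emph{Orthogonal polynomials in the normal matrix model with two insertions},
Nonlinearity \textbf{38} (2025); arXiv:2408.12952.

\bibitem{LeeYang}
S.-Y. Lee and M. Yang,
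\emph{Strong asymptotics of planar orthogonal polynomials: Gaussian weight perturbed by finite number of point charges},
Comm. Pure Appl. Math. \textbf{76} (2023); arXiv:2003.04401.

\bibitem{RSV}
O. Rouby, J. Sj\"ostrand, and S. V\~u Ng\d{o}c,
\emph{Analytic Bergman operators in the semiclassical limit},
Duke Math. J. \textbf{169} (2020), 3033--3097.

\bibitem{SaffTotik}
E.B. Saff and V. Totik,
\emph{Logarithmic Potentials with External Fields},
Springer, Berlin, 1997.

\bibitem{SimonTotik}
B. Simon and V. Totik,
\emph{Limits of zeros of orthogonal polynomials on the circle},
Math. Nachr. \textbf{278} (2005), 1615--1620.

\bibitem{Widom}
H. Widom,
\emph{Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index},
Oper. Theory Adv. Appl. \textbf{48} (1990), 387--421.

\end{thebibliography}

\end{document}
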